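\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eh}{g^{\mathrm{EH}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Conformally compact Einstein manifolds]{Compactness and bubbling of conformally compact Einstein $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


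\begin{abstract}
Chang, Ge and Qing proved a compactness theorem for conformally compact Einstein metrics of positive Yamabe type on a $4$-manifold $X$ with $\p X=\Sp^3$ and $H_2(X,\Z)=0$. We study the problem without the topological hypotheses. In the first part we prove, for arbitrary $X$, an inequality which bounds the total topology of the Ricci-flat bubbles. When $\p X=\Sp^3$ it allows at most $b_2(X)/2$ hyperk\"ahler bubbles. In the second part we construct sequences which satisfy all the other hypotheses of the compactness theorem and attain this bound. It follows that a homeomorphism type of fillings of $\Sp^3$ has the compactness property if and only if $H_2=0$, with two possible exceptions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the improved result}

Throughout, $X$ is a compact, connected, oriented, smooth $4$-manifold with non-empty boundary. A metric $g^+$ on its interior is \emph{conformally compact Einstein} (CCE) if $\Ric[g^+]=-3g^+$ and $x^2g^+$ is a smooth metric on $X$ for a defining function $x$ of $\p X$. The conformal class of $\hat g=x^2g^+|_{T\p X}$ is the conformal infinity. We say that $g^+$ is of \emph{positive type} if the Yamabe constant $Y(\p X,[\hat g])$ is positive. In that case $\p X$ is connected and $\pi_1(\p X)\to\pi_1(X)$ is onto, by Witten-Yau \cite{WY}.

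The compactness problem asks whether control of the conformal infinity gives control of the filling. This is the a priori estimate needed to construct fillings by continuity or by degree theory. For the geodesic defining function of $\hat g$ one has
$$
x^2g^+=dx^2+\hat g+g^{(2)}x^2+g^{(3)}x^3+\cdots ,
$$
and $S=-\frac32g^{(3)}$ is the first term which $\hat g$ does not determine locally. It is multiplied by $u^{-1}$ when $\hat g$ is multiplied by $u^2$. The Fefferman-Graham (FG) compactification is the metric $g^*=\rho^2g^+$ which induces $\hat g$ and satisfies $-\Delta_{g^+}\log\rho=3$. Improving on \cite{CG}, Chang, Ge and Qing proved the following.

\begin{theoA}[{\cite[Theorem 1.1]{CGQ}}]
Let $\p X=\Sp^3$, and let $g_i^+$ be CCE metrics on $X$ whose conformal infinities have Yamabe representatives $\hat g_i$. Assume that
\begin{enumerate}
\item the $\hat g_i$ belong to a set of metrics of positive Yamabe type which is compact in the $C^{m,\alpha}$ Cheeger-Gromov topology, where $m\ge3$;
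\item $\displaystyle\lim_{r\to0}\sup_i\sup_{y\in\p X}\oint_{B(y,r)}|S_i|\,d\mathrm{vol}[\hat g_i]=0$;
\item $H_2(X,\Z)=0$.
\end{enumerate}
Then the FG compactifications $g_i^*$ form a compact family in the $C^{m,\alpha}$ Cheeger-Gromov topology.
\end{theoA}

Later work has concentrated on condition (2), which prevents blow-up at the boundary. Chang-Ge \cite{CG25} replaced it by an $L^2$ bound on the Weyl tensor. Loren \cite{Lo} removed it on the ball by means of a Liouville theorem; see also Mazurowski-Wang-Yao-Zhou \cite{MWYZ}. These results, like the earlier work of Anderson \cite{An08}, keep a topological hypothesis which forbids blow-up in the interior. On the other hand, G. Li \cite{Li} showed that a positive lower bound for the Yamabe constant of $\Sp^3$ does not bound $b_2$ of the filling. Our purpose is to find what takes the place of condition (3) for general $X$.

A \emph{bubble} of a sequence $g_i^+$ is a complete, non-flat, Ricci-flat ALE $4$-manifold $E$ which is a smooth pointed limit of $(X,t_i^{-2}g_i^+,p_i)$ with $t_i\to0$. Its end is asymptotic to $\R^4/\Gamma$ for a finite group $\Gamma\subset SO(4)$. Two bubbles are \emph{disjoint} if $\operatorname{dist}_{g_i^+}(p_i,p_i')/(t_i+t_i')\to\infty$. Our first result makes no assumption on the topology or on $S$, and of condition (1) it retains only a lower bound for the Yamabe constant.

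\begin{theo}\label{count}
Let $g_i^+$ be CCE metrics on $X$ with $Y(\p X,[\hat g_i])\ge Y_0>0$. Let $E_1,\dots,E_N$ be pairwise disjoint bubbles, with groups $\Gamma_1,\dots,\Gamma_N$. Then for every prime $\ell$,
\begin{equation}\label{ineq}
\sum_{j=1}^N\Big(b_2(E_j)+\dim H_1(\Gamma_j,\F_\ell)\Big)\le\chi(X)-1+\dim H_1(\p X,\F_\ell).
\end{equation}
If the right hand side vanishes for all $\ell$, the curvatures of the $g_i^+$ are uniformly bounded. If $\p X=\Sp^3$, the right hand side equals $b_2(X)$, and at most $b_2(X)/2$ of the bubbles are hyperk\"ahler.
\end{theo}

The absence of interior blow-up in Theorem A is the case $b_2(X)=0$.

\subsection{Statement of the converse results}

Orbifold degenerations of CCE metrics are discussed in \cite{An08,Gi}. They occur in the explicit family of Page-Pope \cite{PP} on $T^*\Sp^2$, whose boundary is $\mathbb{RP}^3$. Biquard \cite{Bi} showed that they occur near every non-degenerate CCE orbifold with a singularity $\R^4/\pm1$ at which the self-dual block $\cR_+$ of the curvature operator has zero determinant. We know of no earlier example with boundary $\Sp^3$ and of positive type, so one could hope that condition (3) is superfluous. We show that it is not, and that \eqref{ineq} is sharp.

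When $\p X=\Sp^3$, write $\hat X=X\cup B^4$. We call $X$ \emph{standard} if $\hat X$ is diffeomorphic to $\#m(\Sp^2\times\Sp^2)$ or to $\#m_+\CP\,\#m_-\CPb$ for some $m,m_\pm\geq0$.

\begin{theo}\label{examples}
Let $X$ be standard, with $b_2(X)\ge2$ and $\hat X\ne\CP\#\CPb$. There is a sequence of CCE metrics $g_i^+$ on $X$ such that:
\begin{itemize}
\item the Yamabe metrics $\hat g_i$ converge in $C^\infty(\Sp^3)$ to a metric of positive scalar curvature, and the $|S_i|$ are uniformly bounded, so that conditions (1) and (2) hold;
\item there are $\lfloor b_2(X)/2\rfloor$ pairwise disjoint Eguchi-Hanson bubbles;
\item no subsequence of $g_i^*$ converges in the $C^2$ Cheeger-Gromov topology.
\end{itemize}
\end{theo}

When $b_2(X)$ is even these sequences give equality in \eqref{ineq} for $\ell=2$. The two theorems together turn Theorem A into an equivalence.

\begin{theo}\label{iff}
Suppose that $\p X=\Sp^3$ and that $X$ carries a CCE metric of positive type. Let $\mathcal X$ be the class of smooth manifolds $X'$ with boundary $\Sp^3$ such that $\hat X'$ is homeomorphic to $\hat X$.
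\begin{enumerate}
\item[(a)] The largest number of disjoint hyperk\"ahler bubbles of a sequence satisfying (1) on a member of $\mathcal X$ is exactly $\lfloor b_2(X)/2\rfloor$, except when $\hat X$ is homeomorphic to $\CP\#\CPb$, where it is $0$.
\item[(b)] Suppose that $\hat X$ is homeomorphic neither to $\CP$ nor to $\CP\#\CPb$. Then conditions (1) and (2) imply compactness on every member of $\mathcal X$ if and only if $H_2(X,\Z)=0$.
\end{enumerate}
\end{theo}

\begin{rema}
We comment on the scope of the results and on the sources of the methods.
\begin{itemize}
\item First, (b) covers every spin $X$ and every $X$ with $b_2\ge3$. We do not know whether compactness holds for the two excluded types. A counterexample would require a bubble which is not hyperk\"ahler, such as the free quotient $T^*\mathbb{RP}^2$ of the Eguchi-Hanson space.
\item Second, the proof of Theorem \ref{count} adapts X. Wang's Bochner proof \cite{Wa} of the Witten-Yau theorem to a manifold with holes.
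\item Third, the main point in Theorem \ref{examples} is to find orbifolds of positive type with boundary $\Sp^3$ on which $\det\cR_\pm$ changes sign. We obtain them by letting the planar AdS black hole vary slowly over a teardrop. The black hole is the model used in Einstein Dehn filling \cite{An06}, and slowly varying versions of it appear in the fluid/gravity correspondence \cite{BHMR}. Boundary connected sums of CCE metrics are due to Mazzeo-Pacard \cite{MP}. The Eguchi-Hanson gluing and its obstruction are due to Biquard \cite{Bi}. We include proofs of both gluings because we need several singular points, a prescribed family of conformal infinities, and a uniform bound for $S$.
\end{itemize}
\end{rema}

Section \ref{prelim} collects the analytic tools. Theorem \ref{count} is proved in Section \ref{holes}. The orbifolds are constructed in Section \ref{orbifolds}. In Section \ref{noncompact} we desingularize them and prove Theorems \ref{examples} and \ref{iff}.

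\section{Preliminaries}\label{prelim}

We fix a smooth function $\xi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The curvature operator $\cR$ on $2$-forms is normalized to be the identity on the unit sphere, and $\cR_\pm$ are its diagonal blocks on $\Lambda^\pm$.

\subsection{Sobolev inequalities}

If $g^+$ is of positive type, Lee \cite{Lee} proved that
\begin{equation}\label{lee}
\int|\nabla\psi|^2\ge\frac94\int\psi^2\qquad\text{for all }\psi\in H^1,
\end{equation}
and Li-Qing-Shi \cite{LQS} proved that every geodesic ball satisfies
\begin{equation}\label{lqs}
\frac{\mathrm{vol}_{g^+}B(p,r)}{\mathrm{vol}_{\mathbb H^4}B(r)}\ge\Big(\frac{Y(\p X,[\hat g])}{Y(\Sp^3,[g_{\Sp}])}\Big)^{3/2}.
\end{equation}

\begin{lemm}\label{sobolev}
If $Y(\p X,[\hat g])\ge Y_0>0$, there is $c_0=c_0(Y_0)>0$ such that
$$
c_0\|\psi\|_{L^4}^2\le\int(|\nabla\psi|^2-2\psi^2)\qquad\text{for all }\psi\in H^1(X,g^+).
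$$
\end{lemm}

\begin{proof}
By \eqref{lee} the right hand side is at least $\frac1{13}\|\psi\|^2_{H^1}$. The norm of the embedding $H^1\subset L^4$ is controlled by lower bounds for the Ricci curvature and for the volume of unit balls \cite{He}. The latter is given by \eqref{lqs}.
\end{proof}

\subsection{The Einstein equation in DeTurck's gauge}

In this subsection $g$ is a complete metric on a manifold or on an orbifold with isolated singularities. For a torsion-free connection $D$ put
$$
\E(g)=\Ric[g]+3g,\quad V_D(g)=\operatorname{tr}_g(\nabla^g-D),\quad \Phi_D(g)=2\E(g)-\mathcal L_{V_D(g)}g .
$$
The operator $\Phi_D$ is quasilinear and elliptic. If $V_D(g)=0$, then
\begin{equation}\label{expand}
\begin{aligned}
\Phi_D(g+k)&=2\E(g)+Pk+\N(k),\\
Pk&=\nabla^*\nabla k-2\mathring Rk+\E(g)*k+\nabla\big((\nabla^g-D)*k\big).
\end{aligned}
\end{equation}
Here $(\mathring Rk)_{ij}=R_{imjn}k^{mn}$, and $\N(k)$ is a smooth expression in $k,\nabla k,\nabla^2k$ which vanishes to second order at $k=0$.

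\begin{lemm}\label{gauge}
If $\Phi_D(g)=0$ and $V=V_D(g)$ tends to zero at infinity, then $V=0$ and $\E(g)=0$.
\end{lemm}

\begin{proof}
The contracted Bianchi identity gives $\nabla^*\nabla V=\Ric(V)$. Since $\Ric=-3g+\frac12\mathcal L_Vg$, we obtain $\Delta|V|^2+V(|V|^2)=2|\nabla V|^2+6|V|^2$. Hence $|V|^2$ has no positive maximum.
\end{proof}

Write $Q_g(k)=\int(|\nabla k|^2-2\la\mathring Rk,k\ra)$. Integration by parts in $\frac12\int|\nabla_ik_{jm}-\nabla_jk_{im}|^2+\int|\operatorname{div}k|^2\ge0$ gives Koiso's inequality \cite{Ko}:
\begin{equation}\label{koiso}
Q_g(k)\ge-\int\la\Ric\circ k+\mathring Rk,\,k\ra .
\end{equation}

\subsection{The Eguchi-Hanson space}

On $\R^4$ let $r=|z|$. Let $\vartheta_1,\vartheta_2,\vartheta_3$ be the invariant coframe of $\Sp^3$, with $d\vartheta_1=2\vartheta_2\wedge\vartheta_3$ and cyclically, for which the forms $\omega_i^0=\frac12d(r^2\vartheta_i)$ are constant and self-dual. Put $r_t=(t^4+r^4)^{1/4}$. The Eguchi-Hanson metric of scale $t>0$ is
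$$
\eh_t=\frac{r^2}{r_t^2}(dr^2+r^2\vartheta_1^2)+r_t^2(\vartheta_2^2+\vartheta_3^2).
$$
It extends from $(\R^4\setminus0)/\pm1$ to $T^*\Sp^2$, and equals $|dz|^2+O(t^4r^{-4})$ for $r\ge t$. It is hyperk\"ahler, with K\"ahler forms $\omega_1=\frac12d(r_t^2\vartheta_1)$, $\omega_2=\omega_2^0$, $\omega_3=\omega_3^0$ and complex structures $J_i$.

The anti-self-dual form $\Omega=t^4d(r_t^{-2}\vartheta_1)$ spans the $L^2$ harmonic $2$-forms \cite{HHM}. The tensors $o_i=\Omega(J_i\cdot,\cdot)$ are symmetric, trace-free and pointwise orthogonal. Their common length is a constant times $(t/r_t)^4$. Set
\begin{equation}\label{norms}
\kappa_i=\xi(2r/t)\,o_i,\qquad \|k\|_m^2=\sum_{j=0}^m\int r_t^{2j-2}|\nabla^jk|^2 .
\end{equation}
The next lemma is essentially contained in \cite{Bi}.

\begin{lemm}\label{EH}
\begin{enumerate}
\item[(a)] The $o_i$ solve $\nabla^*\nabla o_i=2\mathring Ro_i$. There is $c>0$, independent of $t$, such that $Q_{\eh_t}(k)\ge c\|k\|_1^2$ whenever $\|k\|_1<\infty$ and $\int\la k,\kappa_i\ra=0$ for $i=1,2,3$.
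\item[(b)] Let $|dz|^2+q+O(r^3)$ be an Einstein metric in normal coordinates, with $q$ quadratic and with curvature operator $\cR$ at the origin. Let $\tilde q=(1-\xi(r))q$, and let $\Ric'$ be the linearized Ricci operator at $\eh_1$. Then, for a universal constant $c_*\neq0$,
$$
\int\la\Ric'(\tilde q),o_i\ra=c_*\la\cR_+\omega_1^0,\omega_i^0\ra .
$$
\end{enumerate}
\end{lemm}

\begin{proof}
(a) By scaling we take $t=1$. Write $k=u\,\eh_1+\sum\alpha_i(J_i\cdot,\cdot)$ with $\alpha_i$ anti-self-dual. The operator $\nabla^*\nabla-2\mathring R$ acts on $u$ and on each $\alpha_i$ as the Hodge Laplacian. Thus it annihilates the $o_i$, and $Q(k)$ is a positive combination of $\int|du|^2$ and the $\int|d\alpha_i|^2$.

Suppose $Q(k)=0$ and $\|k\|_1<\infty$. Then $u=0$, and each $\alpha_i$ is closed, harmonic and $O(r^{-1})$. The Euclidean Laplacian of its components is $O(r^{-7})$, so $\alpha_i=r^{-2}\alpha_i^0+O(r^{-3})$ with $\alpha_i^0$ constant, and this expansion may be differentiated. Closedness forces $\alpha_i^0=0$. Hence $\alpha_i\in L^2$, and $k$ is a combination of the $o_i$. The three constraints then give $k=0$.

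By Hardy's inequality $\int|\nabla k|^2$ is equivalent to $\|k\|_1^2$. The form $Q$ is a compact perturbation of it, because the curvature is $O(r^{-6})$. Being positive definite on the constrained subspace, $Q$ is therefore coercive there.

(b) Transport the frame $\omega_i$ to the metrics $\eh_1+\tau\tilde q$ by the symmetric square root. The connection forms of $\Lambda^+$ in this frame vanish at $\tau=0$. Their $\tau$-derivatives $a_i$ are universal linear expressions in $\nabla\tilde q$. With a suitable normalization, $da_i$ is the linearized curvature operator applied to $\omega_i$. Its anti-self-dual part represents the trace-free part of $\Ric'(\tilde q)$. So the integrand is a fixed non-zero multiple of $da_i\wedge\Omega$.

At infinity $a_i=a_i^0+O(r^{-3})$, where $a_i^0$ is the corresponding Euclidean expression in $q$ and $da_i^0=\cR\omega_i^0$. Also $\Omega=d(r^{-2}\vartheta_1)+O(r^{-8})$. By Stokes' theorem, $\int da_i\wedge\Omega$ is the limit as $R\to\infty$ of one half of
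$$
\int_{|z|=R}a_i^0\wedge d(r^{-2}\vartheta_1)=R^{-4}\int_{|z|=R}da_i^0\wedge r^2\vartheta_1=2R^{-4}\int_{|z|\le R}\cR\omega_i^0\wedge\omega_1^0 .
$$
This is a fixed non-zero multiple of $\la\cR_+\omega_1^0,\omega_i^0\ra$.
\end{proof}

\section{Counting bubbles: a Witten-Yau theorem with holes}\label{holes}

We work under the hypotheses of Theorem \ref{count}. Fix $R$ so large that each $E_j$ is the union of a compact core and an end $\{|z|\ge R\}/\Gamma_j$ in ALE coordinates. For large $i$ the convergence embeds the cores disjointly in $X$, together with regions $\{R\le|z|\le R_i\}/\Gamma_j$, where $R_i\to\infty$. Let $X_i$ be the complement of the interiors of the cores. It is connected.

\begin{prop}\label{WYholes}
For large $i$, the map $H_1(\p X,\Z)\to H_1(X_i,\Z)$ is onto.
\end{prop}

\begin{proof}
Suppose this fails along a subsequence. A non-trivial character of the cokernel defines a flat Hermitian line bundle over $X_i$. It has no non-zero parallel section, but it has a parallel unit section $v$ on a collar of $\p X$. We reach a contradiction in three steps.

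\smallskip
{\it Step 1. A harmonic section.} Extend $v$ by a cut-off function. For fixed $i$, the form $\int|dw|^2$ is coercive on $H^1$ sections over $(X_i,g_i^+)$. Indeed, by \eqref{lee} and Kato's inequality its essential spectrum is bounded below by $9/4$, and it has no kernel. So there is $w\in H^1$ such that $u=v+w$ is harmonic and satisfies the Neumann condition on the boundaries of the cores. Since $u$ is not identically zero, neither is $du$.

Near $\p X$ the function $|w|$ is subharmonic and tends to zero, while $x^{5/2}$ is superharmonic. The maximum principle and the gradient estimate give $|du|=O(x^{5/2})$. Thus $\phi=|du|^{2/3}$ is $O(x^{5/3})$ and belongs to $L^2\cap L^4$. We multiply $u$ by a constant so that $\|\phi\|_{L^4}=1$.

\smallskip
{\it Step 2. A definite part of $\phi$ lies next to the holes.} The Bochner formula and the refined Kato inequality $|\nabla du|^2\ge\frac43|\nabla|du||^2$ give
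$$
\Delta\phi\ge-2\phi\qquad\text{where }\phi>0 .
$$
Let $A$ be the union of the $N$ regions $\{R\le|z|\le2R\}/\Gamma_j$. Let $\psi$ be $1-\xi(|z|/R)$ on $A$ and $1$ elsewhere. By scale invariance, $\|\nabla\psi\|_{L^4}$ is bounded independently of $i$. For $\tau>0$ the function $\phi_\tau=(\phi-\tau)_+$ is Lipschitz and vanishes near $\p X$. Testing with $\psi^2\phi_\tau$ and using Lemma \ref{sobolev}, we get
$$
c_0\|\psi\phi_\tau\|_{L^4}^2\le\int|\nabla\psi|^2\phi_\tau^2+2\int\psi^2\phi_\tau(\phi-\phi_\tau).
$$
The last integral tends to zero with $\tau$, because $\phi\in L^2$. H\"older's inequality now gives
\begin{equation}\label{conc}
1=\|\phi\|_{L^4(X_i)}\le C\|\phi\|_{L^4(A)},
\end{equation}
with $C$ independent of $i$.

\smallskip
{\it Step 3. Blow-up.} After passing to a subsequence, one fixed component of $A$ carries a definite part of the norm in \eqref{conc}. Let $t_i$ be the scale of the corresponding bubble. The integral of $\phi^4=|du|^{8/3}$ is unchanged when $g_i^+$ is replaced by $t_i^{-2}g_i^+$ and $u$ by $t_i^{1/2}u$. Lift the rescaled sections to the simply connected regions $\{R\le|z|\le R_i\}\subset\R^4$, where they become complex valued harmonic functions.

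Subtract constants and apply elliptic estimates for the Neumann problem. A subsequence converges smoothly on compact subsets of $\{|z|\ge R\}$ to a function $u_\infty$. It is harmonic for the ALE metric, satisfies the Neumann condition, and has $du_\infty\in L^{8/3}$. By \eqref{conc} it is not constant. Interior estimates give $|du_\infty|=O(|z|^{-3/2})$, so $u_\infty$ has a limit at infinity. The maximum principle and Hopf's lemma then show that $u_\infty$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Fix a large $i$, use coefficients in $\F_\ell$, and put
$$
\beta_n=\dim H_n(X_i),\qquad d=\dim H_1(\p X),\qquad d'=\sum_j\dim H_1(\Gamma_j).
$$
The boundary of $X_i$ has $N+1$ components, and its first homology has dimension $d+d'$. Proposition \ref{WYholes} and Poincar\'e duality give $\beta_1\le d$ and $\beta_3=\dim H_1(X_i,\p X_i)=N$. The exact sequence
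$$
H_2(X_i,\p X_i)\to H_1(\p X_i)\to H_1(X_i)
$$
gives $d+d'\le\beta_2+\beta_1$. Hence $\beta_2-\beta_1\ge d'-d$.

Each $\pi_1(E_j)$ is finite, by volume comparison on the universal cover. So $\chi(E_j)=1+b_2(E_j)$, and
$$
\chi(X)=(1-\beta_1+\beta_2-N)+\sum_j(1+b_2(E_j))\ge1+d'-d+\sum_jb_2(E_j).
$$
This is \eqref{ineq}.

Suppose next that the curvatures are unbounded, and rescale at points where the Weyl tensor is largest. By \eqref{lqs}, a subsequence converges to a complete, non-flat, Ricci-flat manifold $E$ of Euclidean volume growth. It is ALE by \cite{CN,BKN}, and $\Gamma\neq1$ by Bishop-Gromov rigidity. If the right hand side of \eqref{ineq} vanishes for all $\ell$, then $b_2(E)=0$ and $\Gamma$ is perfect. The Poincar\'e sphere then bounds a rational homology ball. Gluing this ball to the $E_8$ plumbing contradicts Donaldson's theorem \cite{Do}.

Finally, let $\p X=\Sp^3$. Then $X$ is simply connected and $\chi(X)-1=b_2(X)$. By Kronheimer's classification \cite{Kr}, a hyperk\"ahler bubble either has $b_2\ge2$, or has $b_2=1$ and $\Gamma=\Z_2$. In both cases it contributes at least $2$ to \eqref{ineq} with $\ell=2$.
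\end{proof}

\section{On Einstein orbifolds with collapsed conformal infinity}\label{orbifolds}

In this section $\eps>0$ is a small parameter, and constants do not depend on it.

\subsection{The building blocks}

For $n=1,2$, let $\Sp^1$ act on $\Sp^3\subset\mathbb C^2$ with weights $(1,n)$ and on $\mathbb C$ with weight $1$. Put
$$
\Sigma=\Sp^3/\Sp^1,\qquad Z_n=(\Sp^3\times\mathbb C)/\Sp^1 .
$$
Thus $Z_1$ is $\CP$ minus a point, and $Z_2$ is the weighted projective plane $\mathbb P(1,1,2)$ minus a smooth point. For $n=2$ the base $\Sigma$ is a teardrop, and $Z_2$ has one singular point $p$, of type $\R^4/\pm1$, over the cone point. The complement of the zero section in $Z_n$ is $(0,\infty)_s\times\Sp^3$.

Choose a rotationally symmetric orbifold metric $h$ on $\Sigma$, with Gauss curvature $K\ge0$, which is flat on small discs $U$, $U'$ around the two poles. For $n=2$ let $U$ contain the cone point. Such a metric is given by a concave profile function which is linear near its two ends.

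The curvature of a connection on $\Sp^3\to\Sigma$ can be any $2$-form with the correct integral. So there are connection forms $\theta$, depending affinely on $\sigma\in[-1,1]$ and independent of $\sigma$ over $U'$, such that
$$
d\theta=f\,d\mathrm{vol}[h],\qquad f=\sigma\text{ on }U,\qquad f=0\text{ on }U' .
$$
For $n=1$ we always take $\sigma=0$. Define
\begin{equation}\label{block}
g=ds^2+a^2\theta^2+\eps^{-2}b^2h,\qquad b=\cosh^{2/3}(3s/2),\quad a=\tfrac23b' .
\end{equation}
Since $b$ is even, $a$ is odd and $a'(0)=1$, this is a smooth orbifold metric on $Z_n$. We use the orthonormal coframe $e^0=ds$, $e^1=a\theta$, $e^2$, $e^3$.

Where $K=f=0$, \eqref{block} is the planar black hole, which we call the model. From $b'^2=b^2-b^{-1}$ one finds that its curvature operator is diagonal, with sectional curvatures
\begin{equation}\label{model}
K_{01}=K_{23}=-1+b^{-3},\qquad K_{02}=K_{03}=K_{12}=K_{13}=-1-\tfrac12b^{-3}.
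\end{equation}
So the model is Einstein, and the eigenvalues of $\mathring R$ are $-3$, $1-b^{-3}$, $1+\frac12b^{-3}$ and $1+2b^{-3}$.

In normal coordinates for $\eps^{-2}h$ and a radial gauge for $\theta$, the metric $g$ converges to the model as $\eps\to0$, with all derivatives and uniformly on unit balls. Near $p$ this holds in the orbifold chart. In particular $g$ has uniformly bounded geometry.

\begin{lemm}\label{curv}
The curvature tensor of $g$ differs from \eqref{model} by $O(\eps^2)$. The tensor $\E(g)$ and its covariant derivatives are $O(\eps^2b^{-2})$ everywhere, and $O(\eps^4b^{-2})$ over $U$. At $p$, for the orientation given by the coframe,
\begin{equation}\label{Rpm}
\cR_\pm=\operatorname{diag}\big(\mp\eps^2\sigma,\ -\tfrac32\pm\tfrac12\eps^2\sigma,\ -\tfrac32\pm\tfrac12\eps^2\sigma\big).
\end{equation}
\end{lemm}

\begin{proof}
The level sets of $s$ have principal curvatures $a'/a$, $b'/b$, $b'/b$, as in the model. So the components $R_{0i0j}$ are those of the model. By the Gauss equation, the tangential components differ from those of the model by the intrinsic curvature of the level set.

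On a level set $de^1=\varphi\,e^2\wedge e^3$ with $\varphi=\eps^2fa/b^2$. Its intrinsic curvature is linear in $\eps^2Kb^{-2}$, $\varphi^2$ and the tangential derivative of $\varphi$.

In the Codazzi equation only components with four distinct indices occur. They are
$$
R_{0123}=-2R_{0231}=-2R_{0312}=-\Big(\frac{a'}a-\frac{b'}b\Big)\varphi=-\eps^2fb^{-4},
$$
and they do not contribute to the Ricci tensor. Hence $\E(g)$ is the intrinsic Ricci tensor of the level set. Up to the sign convention for $*$, this is
$$
Kh+\tfrac12\varphi^2\big((e^1)^2-(e^2)^2-(e^3)^2\big)+\frac{\eps^2a^2}{2b^2}(\theta\otimes*df+*df\otimes\theta).
$$
The estimates follow, since $a\le b$, and since $K=0$ and $df=0$ on $U$. At $p$ only the Codazzi terms change the model curvature, which gives \eqref{Rpm}.
\end{proof}

With $x=2^{2/3}e^{-s}$, the metric $x^2g$ is smooth up to $x=0$, and
$$
x^2g=dx^2+\gamma+O(x^3),\qquad \eps^2\gamma=h+\tfrac49\eps^2\theta^2 .
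$$
The scalar curvature of $\eps^2\gamma$ is $2K-\frac29\eps^2f^2$. The operator $-8\Delta_h+2K$ has positive first eigenvalue. For small $\eps$, its first eigenfunction therefore pulls back to a positive strict supersolution of the conformal Laplacian. So $[\gamma]$ has positive Yamabe constant.

\subsection{Boundary connected sums}

Take $N\ge1$ copies of $Z_2$, with independent parameters $\sigma=(\sigma_1,\dots,\sigma_N)\in[-1,1]^N$, and at most one copy of $Z_1$. Orient each block in either way. We join the blocks in a chain, at boundary points over $U'$ whose mutual $\gamma$-distances in each block are at least $1$.

Near such a point $\gamma$ is flat, and
$$
g=x^{-2}\big(dx^2+|dy|^2+x^3G(x)\big)
$$
with $G$ smooth. Multiply $G$ by $1-\xi(|(x,y)|/\eps)$. This changes $g$, with all covariant derivatives, by $O(x^3)$, and only in $\{|(x,y)|\le2\eps\}$. The metric is now hyperbolic in $\{|(x,y)|\le\eps\}$.

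Remove the half-balls $\{|(x,y)|<\eta\}$, where $\eta<\eps/10$. Identify the totally geodesic hemispheres in pairs, by isometries induced from $O(3)$ and compatible with the orientations. We obtain an orbifold $Z$ with boundary $\Sp^3$ and singular points $p_1,\dots,p_N$. It carries smooth conformally compact metrics $g_\sigma$, whose conformal infinities we denote by $[\gamma_\sigma]$.

The metrics $g_\sigma$ have bounded geometry, uniformly in $\eps$ and $\eta$. The volume form of a block is $\eps^{-2}ab^2\,ds\wedge\theta\wedge d\mathrm{vol}[h]$. So Lemma \ref{curv} gives
\begin{equation}\label{error}
\|\E(g_\sigma)\|_{H^6(Z)}\le C\eps,\qquad\|\E(g_\sigma)\|_{H^6(Z|_U)}\le C\eps^3,
\end{equation}
where $Z|_U$ is the part of any one block over $U$. The cut-offs contribute only $O(\eps^3)$ to the first norm.

\begin{lemm}\label{yamabe}
If $\eps$ is small and $\eta=\eta(\eps)$ is small enough, then $0<Y(\Sp^3,[\gamma_\sigma])\le C\eps^{2/3}$ for all $\sigma$.
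\end{lemm}

\begin{proof}
For the upper bound, use a test function pulled back from $U$.

For the lower bound, let $\mathcal G$ be the sum of the Green's functions of the conformal Laplacian on the boundary of a block, with poles at the gluing points. The metric $\mathcal G^4\gamma$ is scalar-flat, with asymptotically flat ends at the poles. For small $\eta$, uniformly in $\sigma$, the complement of the balls $\{|y|<\eta\}$ therefore has boundary of mean curvature $H>0$. So the conformally invariant form $\int(8|du|^2+Ru^2)+2\oint Hu^2$ is positive definite on this piece. The Yamabe form of the connected sum is the sum of these forms, because the boundary terms cancel.
\end{proof}

From now on $\eta$ is chosen in this way.

\subsection{The Einstein metrics}

\begin{lemm}\label{coercive}
There is $c>0$ such that $Q_{g_\sigma}(k)\ge c\|k\|^2_{H^1}$ for all small $\eps$ and all $\sigma$.
\end{lemm}

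\begin{proof}
In this proof $\|\cdot\|$ is the $L^2$ norm. On each block let $w=\tanh(3s/2)$, so that $w^2=1-b^{-3}$. By Lemma \ref{curv}, $\mathring R\le3-2w^2+C\eps^2$ on all of $Z$. Thus \eqref{koiso} gives
$$
2\|wk\|^2\le Q(k)+C\eps^2\|k\|^2 .
$$
The vector field $w\,\p_s$ is smooth and has divergence $3$ on $\{s\le2\}$. Integrating the divergence of $\xi(s)|k|^2w\,\p_s$, and using that $w$ is bounded below on $\{s\ge1\}$, we get
$$
\|k\|^2\le C\|wk\|\big(\|\nabla k\|+\|wk\|\big).
$$
Also $\|k\|_{H^1}^2\le Q(k)+C\|k\|^2$. The last two inequalities give $\|k\|^2_{H^1}\le2Q(k)+C\|wk\|^2$, and the first one completes the proof.
\end{proof}

\begin{prop}\label{orb}
For small $\eps$ there are tensors $k_\sigma\in H^8$, continuous in $\sigma$ and with $\|k_\sigma\|_{H^8}\le C\eps$, such that $g^o_\sigma=g_\sigma+k_\sigma$ satisfies $\E(g^o_\sigma)=0$ and $V_{\nabla^{g_\sigma}}(g^o_\sigma)=0$. At $p_j$, the block $\cR_\pm$ of $g^o_\sigma$ has one eigenvalue $\mp\eps^2\sigma_j+O(\eps^3)$ and two eigenvalues $-\frac32+O(\eps^2)$.
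\end{prop}

\begin{proof}
Use \eqref{expand} with $g=g_\sigma$ and $D=\nabla^{g_\sigma}$. By Lemma \ref{coercive}, the Lax-Milgram lemma and local elliptic estimates, $P:H^8\to H^6$ has a uniformly bounded inverse. The space $H^6$ is an algebra, with a uniform constant. By \eqref{error}, the contraction principle gives a solution $k_\sigma$ of $\Phi_D(g_\sigma+k_\sigma)=0$ of size $O(\eps)$, continuous in $\sigma$. Lemma \ref{gauge} applies to it. By interior regularity $k_\sigma$ is bounded with all its derivatives, and is continuous in $\sigma$ in each of these norms.

We need a better estimate near $p_j$. Write $\N(k_\sigma)=Bk_\sigma$, where $B$ is a linear operator of second order whose coefficients are $O(\eps)$ in $H^6$. Then $P+B$ is also uniformly invertible. Let $\psi_1,\psi_2$ be pulled back from fixed cut-off functions supported in $U$, with $\psi_1=1$ near the cone point and $\psi_2=1$ near the support of $\psi_1$. All their derivatives of positive order are $O(\eps)$. We have
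$$
(P+B)(\psi_ik_\sigma)=-2\psi_i\E(g_\sigma)+[P+B,\psi_i]k_\sigma .
$$
With \eqref{error}, this gives in turn
$$
\begin{aligned}
\|\psi_2k_\sigma\|_{H^8}&\le C\eps^3+C\eps\|k_\sigma\|_{H^8}\le C\eps^2,\\
\|\psi_1k_\sigma\|_{H^8}&\le C\eps^3+C\eps\|\psi_2k_\sigma\|_{H^8}\le C\eps^3 .
\end{aligned}
$$
Hence the curvature of $g^o_\sigma$ at $p_j$ differs from \eqref{Rpm} by $O(\eps^3)$.
\end{proof}

\section{Non-compactness of Fefferman-Graham compactifications}\label{noncompact}

We now fix a sufficiently small $\eps$. Constants may depend on it, but not on the new parameter $t$.

\subsection{Desingularization}

At each $p_j$ choose either orientation of the tangent space, and let $\Lambda^+$ and $\cR_+$ refer to that choice. Let $X$ be obtained from $Z$ by replacing a neighborhood of each $p_j$ by the Eguchi-Hanson space, using oriented linear coordinates. Its diffeomorphism type depends only on the orientations chosen.

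\begin{prop}\label{glue}
For every small $t>0$ there are $\sigma(t)\in[-1,1]^N$ and a complete metric $g_t^+$ on the interior of $X$ with $\E(g_t^+)=0$ and the following properties. As $t\to0$, there is an Eguchi-Hanson bubble of scale $t$ at each $p_j$. On a fixed collar of $\p X$,
$$
\Phi_{\nabla^{g_{\sigma(t)}}}(g_t^+)=0,\qquad\|g_t^+-g^o_{\sigma(t)}\|_{H^8}\le Ct^3 .
$$
\end{prop}

\begin{proof}
We divide the proof into five steps. Each local construction is made at every $p_j$, and we omit the index $j$ when possible.

\smallskip
{\it Step 1. The parameters.} Let $\lambda_j(\sigma)$ be the largest eigenvalue of $\cR_+$ for $g^o_\sigma$ at $p_j$. By Proposition \ref{orb} it is simple, and it has strictly opposite signs on the two faces $\sigma_j=\pm1$. Choose an orthonormal frame $v_1,v_2,v_3$ of $\Lambda^+$ at $p_j$, continuous in $\sigma$, in which $v_1$ is an eigenvector for $\lambda_j$.

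At each $p_j$ introduce two more parameters $\zeta_2,\zeta_3\in[-1,1]$, and let $\nu=(\sigma,\zeta)\in[-1,1]^{3N}$. Since the cube is contractible, we may choose oriented normal coordinates $z$ for $g^o_\sigma$, continuously in $\nu$, such that
\begin{equation}\label{frame}
\omega_1^0\ \text{ is a positive multiple of }\ v_1+\zeta_2v_2+\zeta_3v_3 .
\end{equation}
They are defined on $\{r\le5\delta\}$ for a small fixed $\delta$. All the estimates below are uniform in $\nu$.

\smallskip
{\it Step 2. The approximate solution.} Put
$$
\tilde g=\begin{cases}\eh_t+(1-\xi(r/t))(g^o_\sigma-|dz|^2)&\text{on }\{r\le\delta\},\\
g^o_\sigma+\xi(r/\delta)(\eh_t-|dz|^2)&\text{on }\{2t\le r\le2\delta\},\end{cases}
$$
and $\tilde g=g^o_\sigma$ elsewhere. The two formulas agree on their overlap. Extend the weight $r_t$ from $\{r\le2\delta\}$ to a function comparable to $1$ elsewhere and constant near $\p X$. Define the norms $\|\cdot\|_m$ on $(X,\tilde g)$ by \eqref{norms}.

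On $\{r\le2t\}$, the metric $\tilde g$ is a perturbation of $\eh_t$ of size $O(t^2)$ at the length scale $t$, so $\E(\tilde g)=O(1)$. On $\{2t\le r\le\delta\}$ it is the Euclidean metric plus two perturbations, of sizes $O(t^4r^{-4})$ and $O(r^2)$. Taken separately they give a Ricci-flat metric and a solution of $\E=0$. The error thus consists of $3(\eh_t-|dz|^2)$ and of cross terms with two derivatives, and is $O(t^4r^{-4})$. On $\{\delta\le r\le2\delta\}$ it is $O(t^4)$, and elsewhere it vanishes. The same reasoning applies to derivatives, so
\begin{equation}\label{errt}
r_t^m|\nabla^m\E(\tilde g)|\le C_m(t/r_t)^4,\qquad\|r_t^2\E(\tilde g)\|_6\le Ct^3 .
\end{equation}

Let $D=\xi(r/2\delta)\nabla^{\tilde g}+(1-\xi(r/2\delta))\nabla^{g_\sigma}$. Then $V_D(\tilde g)=0$ by Proposition \ref{orb}, so \eqref{expand} applies at $\tilde g$. Sobolev embedding on balls of radius comparable to $r_t$ gives $r_t^m|\nabla^mk|\le Ct^{-1}\|k\|_8$ for $m\le5$. For $\|k\|_8,\|k'\|_8\le t^2$ it also gives
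\begin{equation}\label{quad}
\|r_t^2(\N(k)-\N(k'))\|_6\le Ct^{-1}(\|k\|_8+\|k'\|_8)\|k-k'\|_8 .
\end{equation}

\smallskip
{\it Step 3. Solution modulo obstructions.} Let $\mathcal H$ be the space of tensors with $\|k\|_1<\infty$ which are $L^2$-orthogonal to the $3N$ tensors $\kappa_i$. These tensors are supported in $\{r\le t\}$, where $\tilde g=\eh_t$.

\smallskip
\noindent{\bf Claim.} {\it For small $t$, $\int\la Pk,k\ra\ge c\|k\|_1^2$ on $\mathcal H$.}
\smallskip

Choose $\psi_1^2+\psi_2^2=1$, with $\psi_1=1$ on $\{r\le t^{2/3}\}$, $\psi_1=0$ outside $\{r\le t^{1/3}\}$, and $r_t|\nabla\psi_i|\le C/|\log t|$. Then
$$
\int\la Pk,k\ra\ge\sum_{i=1}^2\int\la P(\psi_ik),\psi_ik\ra-C|\log t|^{-2}\|k\|_1^2 .
$$
On the support of $\psi_1$, the difference $\tilde g-\eh_t$ tends to zero in the scale invariant $C^2$ norm, and $r_t^2\E(\tilde g)\to0$. Lemma \ref{EH}(a) therefore bounds the first term below by $c\|\psi_1k\|_1^2$.

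On the support of $\psi_2$, the difference $\tilde g-g^o_\sigma$ tends to zero in the same sense. The bounds $\|g^o_\sigma-g_\sigma\|_{C^2}\le C\eps$ and $|\nabla^{\tilde g}-D|\le C\eps$ hold with $C$ independent of $\eps$. Since $\eps$ is small, Lemma \ref{coercive} and Hardy's inequality at $p_j$ bound the second term below by $c\|\psi_2k\|_1^2$. This proves the Claim.

By the Lax-Milgram lemma, for each $F$ with $\|r_t^2F\|_6<\infty$ there are unique $k\in\mathcal H$ and $\mu\in\R^{3N}$ with $Pk=F+\sum\mu_i\kappa_i$. Moreover $\|k\|_1\le C\|r_t^2F\|_0$. Pairing the equation with $\kappa_i$ gives $t^3|\mu|\le C\|r_t^2F\|_0$. Since $\|r_t^2\kappa_i\|_6\le Ct^3$, local elliptic estimates yield $\|k\|_8\le C\|r_t^2F\|_6$.

By \eqref{errt}, \eqref{quad} and the contraction principle, we obtain $k\in\mathcal H$ and $\mu$ with
\begin{equation}\label{reduced}
\Phi_D(\tilde g+k)=\sum\mu_i\kappa_i,\qquad\|k\|_8\le Ct^3 .
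\end{equation}
For fixed $t$, the glued manifolds for nearby values of $\nu$ are identified by diffeomorphisms close to the identity and supported near the $p_j$. Under this identification all the data are continuous in $\nu$. Hence so is $\mu$.

\smallskip
{\it Step 4. The obstructions.} We pair \eqref{reduced} with $\tilde o_i=\xi(r/\delta)o_i$. The right hand side gives $c_1t^4\mu_i$, with $c_1>0$ universal.

We have $\|\tilde o_i\|_0\le Ct$. Also $|P^*\tilde o_i|\le C(t/r_t)^4$, because $o_i$ solves the linearized equation for $\eh_t$, and $\tilde g-\eh_t=O(r_t^2)$ in the scale invariant sense on $\{r\le2\delta\}$. Therefore
$$
\Big|\int\la Pk+\N(k),\tilde o_i\ra\Big|\le\|k\|_0\|r_t^2P^*\tilde o_i\|_0+\|r_t^2\N(k)\|_0\|\tilde o_i\|_0\le Ct^6 .
$$

It remains to treat $\int\la\E(\tilde g),\tilde o_i\ra$. In the variable $z/t$ we have $t^{-2}\tilde g=\eh_1+t^2\tilde q+O(t^3)$ on compact sets, with $\tilde q$ as in Lemma \ref{EH}(b). So the integrand converges to
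$$
\la\Ric'(\tilde q)+3\eh_1,o_i\ra=\la\Ric'(\tilde q),o_i\ra .
$$
By \eqref{errt} it is dominated by $C(t/r_t)^8$, which is integrable in the rescaled variable. Lemma \ref{EH}(b) now shows that, at each $p_j$,
\begin{equation}\label{obst}
\sum_{i=1}^3\mu_i\,\omega_i^0\longrightarrow c_2\,\cR_+\omega_1^0\qquad\text{as }t\to0,
\end{equation}
uniformly in $\nu$, with a universal constant $c_2\ne0$.

\smallskip
{\it Step 5. Conclusion.} By \eqref{frame} and Proposition \ref{orb}, the components of $\cR_+\omega_1^0$ in the frame $v_1,v_2,v_3$ are, up to a positive factor,
$$
\lambda_j(\sigma),\qquad-\tfrac32\zeta_2+O(\eps^2),\qquad-\tfrac32\zeta_3+O(\eps^2).
$$
Each of these $3N$ functions has strictly opposite signs on the corresponding pair of faces of $[-1,1]^{3N}$. For small $t$, the same is true of the components of the left hand side of \eqref{obst}. By the Poincar\'e-Miranda theorem there is $\nu(t)$ at which $\mu=0$.

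At this parameter $g_t^+=\tilde g+k$ is Einstein, by Lemma \ref{gauge}. We have $r_t^m|\nabla^mk|\le Ct^2$ for $m\le5$. So $t^{-2}g^+_t$ converges to $\eh_1$ near each $p_j$, and the convergence is smooth by elliptic regularity. The assertions on the collar follow from \eqref{reduced}.
\end{proof}

\subsection{Estimates at the boundary}

\begin{lemm}\label{bdry}
For small $t$, and after a change of collar coordinates fixing $\p X$, the metric $g_t^+$ is smoothly conformally compact with conformal infinity $[\gamma_{\sigma(t)}]$. Its tensor $S$ with respect to $\gamma_{\sigma(t)}$ is bounded independently of $t$.
\end{lemm}

\begin{proof}
Write $g=g_{\sigma(t)}$ and $g_t^+=g+u$. The family $\{k_\sigma\}$ is compact in $H^8$. By Proposition \ref{glue}, the $H^8$ norm of $u$ on $\{x<x_0\}$ is therefore as small as we wish when $x_0$ and $t$ are small. All the estimates below are uniform in $t$.

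\smallskip
{\it Step 1. The equation.} Use geodesic collar coordinates $(x,y)$ for $g$ and $\gamma_{\sigma(t)}$, and take components in the coframe $dx/x$, $dy/x$. Then $\Phi(g+u)=0$ is a quasilinear system in $x\p_x$ and $x\p_y$, with coefficients smooth up to $x=0$. Its linearization is $P=I(x\p_x)+xP'$, where $P'$ is an operator of second order in $x\p_x$ and $\p_y$. By \cite{GL}, the indicial operator $I(\lambda)$ is diagonal, with entries $\lambda(3-\lambda)+c$, $c\in\{0,4,6\}$.

We have $\E(g)=O(x^2)$, and $I(2)$ is invertible. So there is a smooth $u_2(y)$ such that $\Phi(g+x^2u_2)=-x^3F$ with $F$ smooth. Then $v=u-x^2u_2$ lies in $H^8$ and solves $(P+B)v=x^3F$. Here $B$ is a linear operator of second order whose coefficients are small in $H^6(\{x<x_0\})$.

\smallskip
{\it Step 2. Weighted estimates.} For $k$ supported in $\{x<x_0\}$, with $x_0$ small, \eqref{koiso} gives $\int\la Pk,k\ra\ge\frac32\int|k|^2$. For $\tau>0$ the bounded weight $\psi=(x+\tau)^{-1}$ has $|\nabla\log\psi|\le1$, and so $\int\la Pk,\psi^2k\ra\ge\frac12\int\psi^2|k|^2$. With local elliptic estimates, this gives
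\begin{equation}\label{weighted}
\|\psi k\|_{H^8}\le C\|\psi(P+B)k\|_{H^6},
\end{equation}
uniformly in $\tau$ and for any such small $B$. Applying it to a cut-off of $v$ and letting $\tau\to0$, we bound $v$ in $xH^8$.

Take a difference quotient of $v$ along the flow of a vector field on $\p X$. It solves an equation of the same form, with a small $B$ and with right hand side bounded in $xH^6$. So \eqref{weighted} bounds the first tangential derivatives of $v$ in $xH^8$. A higher tangential derivative solves the linearized equation, with a right hand side built from the lower ones. Since $xH^6$ is an algebra, induction bounds all tangential derivatives in $xH^8$. At each stage, the terms produced by the cut-off near $x=x_0$ are controlled by interior regularity.

The volume form is comparable to $x^{-4}dx\,dy$. Sobolev embedding in the variables $(\log x,y)$ therefore gives
$$
|(x\p_x)^j\p_y^\alpha v|\le C_\alpha x^{5/2}\qquad\text{for }j\le7\text{ and all }\alpha .
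$$

\smallskip
{\it Step 3. The expansion.} The equation now reads $I(x\p_x)v=x^3F(0,y)+O(x^{7/2})$. The only indicial root in $[\frac52,\frac72]$ is $3$. Integration of these ordinary differential equations gives
$$
u=x^2u_2(y)+x^3\log x\;u_3(y)+O(x^3).
$$
The same bound for the remainder holds after two derivatives $x\p_x$ and any number of tangential derivatives. Hence $x^2g_t^+$ is of class $C^2$ up to the boundary, and the components of the Weyl tensor of $g_t^+$ have the form
\begin{equation}\label{weyl}
W=x^2W_2(y)+x^3\log x\;W_3(y)+O(x^3),
\end{equation}
with a uniform remainder.

By Chru\'sciel-Delay-Lee-Skinner \cite{CDLS}, a four-dimensional Einstein metric with a $C^2$ conformal compactification and smooth conformal infinity is smoothly conformally compact after a $C^1$ change of collar fixing the boundary. In the resulting expansion $|W|=O(x^3)$, and the components of $W$ with two normal indices are $\pm x^3S+o(x^3)$. The old and the new defining functions have ratio tending to $1$. Thus $W_2=W_3=0$ in \eqref{weyl}, and the uniform bound on the remainder bounds $S$.
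\end{proof}

\subsection{Proofs of Theorems \ref{examples} and \ref{iff}}

\begin{proof}[Proof of Theorem \ref{examples}]
We first identify the manifolds produced above. If the Eguchi-Hanson space is glued to $\mathbb P(1,1,2)$ with the complex orientation, the result is the second Hirzebruch surface, which is diffeomorphic to $\Sp^2\times\Sp^2$. For the other orientation we may glue by $(z_1,z_2)\mapsto(z_1,\bar z_2)$, so the torus action still extends. The result is simply connected and has $b_2=2$ and signature $2$. By the classification of torus actions \cite{OR}, it is diffeomorphic to $\CP\#\CP$.

Thus $\hat X$ can be any connected sum of $N$ manifolds taken from $\Sp^2\times\Sp^2$, $2\CP$ and $2\CPb$, with at most one further summand $\CP$ or $\CPb$. In every case $N=\lfloor b_2/2\rfloor$. This covers $\#m(\Sp^2\times\Sp^2)$, and it covers $\#m_+\CP\,\#m_-\CPb$ unless both $m_\pm$ are odd. If both are odd and $m_++m_-\ge4$, we use one summand $\Sp^2\times\Sp^2$ and the diffeomorphism $(\Sp^2\times\Sp^2)\#\CP\cong2\CP\#\CPb$, or its mirror image.

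Take $t_i\to0$ such that $\sigma(t_i)$ converges, and let $g_i^+=g^+_{t_i}$. By Proposition \ref{glue} and Lemma \ref{bdry}, these are CCE metrics with $N$ disjoint Eguchi-Hanson bubbles. By Lemma \ref{yamabe}, their Yamabe constants stay in a compact subinterval of $(0,Y(\Sp^3,[g_\Sp]))$. The standard estimates below the spherical threshold \cite{LP} then bound the conformal factors of the unit volume Yamabe metrics, and their inverses, in every $C^m$. So a subsequence of the $\hat g_i$ converges smoothly to a metric of positive scalar curvature. The tensors $S_i$ are uniformly bounded, by Lemma \ref{bdry} and conformal covariance.

Finally, the FG defining functions satisfy $|\nabla\rho_i|_{g_i^*}\le1$ by \cite[Lemma 2.1]{CGQ}. Hence
$$
c\,t_i^{-2}\le\sup|W|_{g_i^+}=\sup\rho_i^2|W|_{g_i^*}\le\operatorname{diam}(X,g_i^*)^2\sup|W|_{g_i^*}.
$$
So no subsequence of the $g_i^*$ converges in the $C^2$ Cheeger-Gromov topology.
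\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
We claim that $\mathcal X$ contains a standard manifold. By \cite{WY}, $\hat X$ is simply connected. The FG compactification associated with a Yamabe metric $\hat g$ has positive scalar curvature and totally geodesic boundary \cite{CGQ}. By Marques \cite{Ma}, $\hat g$ is joined to a round metric through metrics of positive scalar curvature.

Run through this path slowly on a cylinder attached to $\p X$, and close the cylinder with a hemisphere. We get a $C^{1,1}$ metric on $\hat X$ whose scalar curvature has a positive lower bound. Mollifying it gives a smooth metric of positive scalar curvature. If $\hat X$ is spin, its signature therefore vanishes, by Lichnerowicz's theorem. Donaldson's theorem \cite{Do}, the classification of indefinite unimodular forms and Freedman's theorem \cite{Fr} now prove the claim.

(a) The upper bound $\lfloor b_2/2\rfloor$ is given by Theorem \ref{count}. By the claim and Theorem \ref{examples}, it is attained unless $\hat X$ is homeomorphic to $\CP\#\CPb$. Every hyperk\"ahler bubble contains a sphere of self-intersection $\pm2$ \cite{Kr}. In $\CP\#\CPb$ there is no such class, since $\pm2$ is not a difference of two squares.

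(b) If $H_2(X,\Z)=0$, Theorem A applies to every member of $\mathcal X$. Otherwise a standard member of $\mathcal X$ satisfies the hypotheses of Theorem \ref{examples}, and compactness fails on it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An06} M. T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom. 73 (2006).

\bibitem{An08} M. T. Anderson, \emph{Einstein metrics with prescribed conformal infinity on 4-manifolds}, Geom. Funct. Anal. 18 (2008).

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989).

\bibitem{BHMR} S. Bhattacharyya, V. Hubeny, S. Minwalla and M. Rangamani, \emph{Nonlinear fluid dynamics from gravity}, J. High Energy Phys. 02 (2008), 045.

\bibitem{Bi} O. Biquard, \emph{D\'esingularisation de m\'etriques d'Einstein. I}, Invent. Math. 192 (2013).

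\bibitem{CG} S.-Y. A. Chang and Y. Ge, \emph{Compactness of conformally compact Einstein manifolds in dimension 4}, Adv. Math. 340 (2018).

\bibitem{CG25} S.-Y. A. Chang and Y. Ge, \emph{On the problem of filling by a Poincar\'e-Einstein metric in dimension 4}, arXiv:2509.18430.

\bibitem{CGQ} S.-Y. A. Chang, Y. Ge and J. Qing, \emph{Compactness of conformally compact Einstein 4-manifolds II}, Adv. Math. 373 (2020).

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem{CDLS} P. Chru\'sciel, E. Delay, J. M. Lee and D. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. 69 (2005).

\bibitem{Do} S. K. Donaldson, \emph{The orientation of Yang-Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987).

\bibitem{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).

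\bibitem{Gi} F. Gir\~ao, \emph{Orbifold degeneration of conformally compact Einstein metrics}, Ph.D. thesis, Stony Brook University, 2010.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991).

\bibitem{HHM} T. Hausel, E. Hunsicker and R. Mazzeo, \emph{Hodge cohomology of gravitational instantons}, Duke Math. J. 122 (2004).

\bibitem{He} E. Hebey, \emph{Sobolev spaces on Riemannian manifolds}, Lecture Notes in Math. 1635, Springer, 1996.

\bibitem{Ko} N. Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978).

\bibitem{Kr} P. B. Kronheimer, \emph{A Torelli-type theorem for gravitational instantons}, J. Differential Geom. 29 (1989).

\bibitem{Lee} J. M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. 3 (1995).

\bibitem{LP} J. M. Lee and T. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987).

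\bibitem{Li} G. Li, \emph{Unbounded second Betti numbers of conformally compact Einstein manifolds with uniformly positive Yamabe constants at conformal infinity}, arXiv:2612.24855.

\bibitem{LQS} G. Li, J. Qing and Y. Shi, \emph{Gap phenomena and curvature estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{Lo} J. Loren, \emph{Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e-Einstein compactness}, arXiv:2610.18793.

\bibitem{Ma} F. C. Marques, \emph{Deforming three-manifolds with positive scalar curvature}, Ann. of Math. 176 (2012).

\bibitem{MWYZ} L. Mazurowski, T. Wang, X. Yao and X. Zhou, \emph{A Poincar\'e-Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Maskit combinations of Poincar\'e-Einstein metrics}, Adv. Math. 204 (2006).

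\bibitem{OR} P. Orlik and F. Raymond, \emph{Actions of the torus on 4-manifolds. I}, Trans. Amer. Math. Soc. 152 (1970).

\bibitem{PP} D. N. Page and C. N. Pope, \emph{Inhomogeneous Einstein metrics on complex line bundles}, Classical Quantum Gravity 4 (1987).

\bibitem{Wa} X. Wang, \emph{On conformally compact Einstein manifolds}, Math. Res. Lett. 8 (2001).

\bibitem{WY} E. Witten and S.-T. Yau, \emph{Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999).

\end{thebibliography}

\end{document}
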